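\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\atoms}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\stlang}[1]{\llbracket #1\rrbracket}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Powfs}{\mathcal{P}_{\mathsf{fs}}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\JI}{\mathsf{JI}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\row}{\mathsf{row}}

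\title{Canonical Residual Automata beyond Equality Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which data languages have a canonical nondeterministic automaton? For data compared only for equality, Moerman and Sammartino characterised the languages of residual nominal automata by their join-irreducible derivatives, and obtained unique minimal automata. They asked whether this theorem holds for other data symmetries. We prove that it holds over an oligomorphic structure if and only if the structure does not have the strict order property. Thus it holds for the random graph and fails for ordered data. We then give a characterisation that is valid over every oligomorphic structure and contains theirs as a special case. It yields canonical residual automata with the least number of registers, determined by finitely many observations. Finally, for both equality and ordered data, we obtain canonical automata for a class strictly larger than the residual languages, by allowing states to accept limits of derivatives.
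\end{abstract}

\section{Introduction}

Automata over infinite alphabets describe systems whose inputs carry data, such as identifiers or timestamps. Two standard models are register automata~\cite{KF94} and \emph{nominal automata}~\cite{BKL14}. The second is parametrised by a structure of \emph{atoms}, which fixes the tests that may be applied to data. Much of the theory needs only that this structure is oligomorphic. For example, deterministic automata have unique minimal forms whether the atoms are pure names, rational numbers with their order, or vertices of the random graph.

This paper is about canonical forms for nondeterministic automata. An automaton is \emph{residual} if the language of each state is a derivative of the accepted language. Over a finite alphabet, the derivatives that are not unions of smaller derivatives form a unique minimal residual automaton~\cite{DLT02}. This automaton is the target of exact learning algorithms for nondeterministic automata~\cite{BHKL09}, which have been adapted to nominal automata in~\cite{MSSKS17}.

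Over infinite alphabets, residual automata are more expressive than deterministic ones and less expressive than nondeterministic ones. The main theorem of Moerman and Sammartino~\cite{MS22} says that, over the equality atoms, a language is residual exactly when its join-irreducible derivatives form an orbit-finite set that generates all derivatives. This set is then the state space of a unique minimal automaton. The proof uses permutations of finite order, and its authors ask whether the theorem holds for other atoms, in particular for ordered ones. To our knowledge the question has remained open.

We answer it for all oligomorphic atoms, and we strengthen the theorem in two directions: to arbitrary oligomorphic atoms, and to a larger class of languages.

\begin{figure}[t]
\centering
\begin{tikzpicture}[y=0.95cm]
\node (a) at (0,0) {\textsc{Residual, with join-irreducible states}};
\node (b) at (0,1) {\textsc{Residual}};
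\node (c) at (0,2) {\textsc{Limit-residual}};
\node (d) at (0,3) {\textsc{Nondeterministic}};
\node (e) at (0,4) {\textsc{Orbit-finitely generated}};
\draw[dashed] (a)--(b);
\draw (b)--(c) (c)--(d) (d)--(e);
\end{tikzpicture}
\caption{Classes of data languages. Solid inclusions are strict over all oligomorphic atoms. The dashed one is strict exactly when the atoms have the strict order property.}
\label{fig:classes}
\end{figure}

The contributions are the following.
\begin{itemize}
\item Section~\ref{sec:examples}: We separate the classes of Figure~\ref{fig:classes}. The new class is that of \emph{limit-residual} languages, whose automata have states accepting pointwise limits of derivatives.
\item Section~\ref{sec:canonical}: We characterise residual languages over all oligomorphic atoms (Theorem~\ref{thm:main}). The theorem describes all saturated residual automata of a language, and selects a canonical one with the least number of registers. We then prove a dichotomy (Theorem~\ref{thm:dichotomy}). Without the strict order property, the canonical automaton consists of the join-irreducibles and is the unique minimal one. With that property, join-irreducibles do not suffice, minimal automata are not unique, and no choice of a minimal automaton respects the symmetries of every language.
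\item Section~\ref{sec:limit}: Over equality atoms and over ordered atoms, we characterise limit-residual languages by their join-irreducible limit derivatives (Theorem~\ref{thm:limit}). For ordered atoms this restores join-irreducibles as states. For equality atoms it gives canonical automata for strictly more languages than~\cite{MS22}, under a single finiteness condition.
\item Section~\ref{sec:learning}: We show that the canonical residual automaton is determined by finitely many observations, and that residual languages can be learned over any effective oligomorphic atoms.
\end{itemize}

\section{Preliminaries}

\subsection{Nominal Sets}

We follow~\cite{BKL14,Boj19}. The \emph{atoms} are a countably infinite structure $\atoms$ with automorphism group $G$. We always assume that $\atoms$ is \emph{oligomorphic}: $G$ has finitely many orbits on each $\atoms^n$. The \emph{equality atoms} are a set with no structure, and the \emph{ordered atoms} are $(\Q,<)$. (For the equality atoms, using only finite permutations as in~\cite{MS22} gives the same nominal sets.)

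Let $G$ act on a set $Z$. A tuple $s\in\atoms^*$ \emph{supports} $z\in Z$ if $\pi s=s$ implies $\pi z=z$. The set $Z$ is \emph{nominal} if every element has a support. A subset or function is \emph{equivariant} if it is preserved by $G$. An \emph{orbit-finite} set is a nominal set with finitely many orbits; in particular, orbit-finite subsets are always meant to be equivariant. The \emph{dimension} of $z$ is the least length of a tuple supporting it, and the dimension of an orbit-finite set is the largest dimension of an element. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $s$ supports $z$, then $\pi s\mapsto\pi z$ is an equivariant map from the orbit of $s$ onto that of $z$.
\item[(F2)] A finite product of orbit-finite sets is orbit-finite.
\item[(F3)] The stabiliser of a tuple of atoms has finitely many orbits on an orbit-finite set $Z$. Hence each tuple supports finitely many subsets of $Z$, and the subsets of $Z$ of dimension at most $k$ form an orbit-finite set.
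\end{enumerate}

\subsection{Families of Subsets}

We write $\Powfs(Z)$ for the finitely supported subsets of $Z$. For $X\subseteq\Pow(Z)$ and $z\in Z$, put
\[ X_z=\{x\in X\mid z\in x\}. \]
A family $J$ \emph{generates} $X$ if every $x\in X$ is the union of the members of $J$ that it contains. Equivalently, for each $z$, every member of $X_z$ contains a member of $J_z$.

A set $x\in X$ is \emph{join-irreducible} in $X$ if it is not the union of the members of $X$ that it strictly contains. Equivalently, $x$ is inclusion-minimal in $X_z$ for some $z$. These sets form the family $\JI(X)$. Directly from the definitions,
\begin{equation}\label{eq:forced}
\text{if $J\subseteq X$ generates $X$, then $\JI(X)\subseteq J$.}
\end{equation}
For equivariant families in $\Powfs(Z)$, the unions above range over finitely supported subfamilies, so these notions agree with those of~\cite{MS22}.

A set $x\subseteq Z$ is a \emph{limit} of $X$ if for each finite $E\subseteq Z$ there is $y\in X$ with $x\cap E=y\cap E$. The limits form the closure $\overline X$ of $X$ in the compact space $2^Z$. We put
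\[ \widehat X=\overline X\cap\Powfs(Z). \]

\subsection{The Strict Order Property}

The following notion is due to Shelah~\cite{She71}. We give the form it takes for oligomorphic structures, where equivariant relations are first-order definable.

\begin{definition}
The atoms have the \emph{strict order property} if some $\atoms^d$ carries an equivariant strict partial order with an infinite chain $p_0<p_1<\cdots$.
\end{definition}

\begin{example}
The ordered atoms, the random partial order and the atomless Boolean algebra have this property.

Suppose instead that $\atoms$ is homogeneous, and that every isomorphism between finitely generated substructures extends to an automorphism of a finite substructure. This is clear for the equality atoms and for vector spaces over a finite field. It also holds for the random graph~\cite{Hru92} and the generic $K_n$-free graphs~\cite{Her98}. Such atoms do not have the strict order property. Indeed, an infinite chain contains two elements $p<q$ of one orbit. The assumption gives $\pi\in G$ and $n\geq1$ with $\pi p=q$ and $\pi^np=p$. Then $p<\pi p<\dots<\pi^np=p$, which is impossible.
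\end{example}

\begin{lemma}\label{lem:nsop}
Suppose that the atoms do not have the strict order property. If $x\in\Powfs(Z)$ and $\pi x\subseteq x$, then $\pi x=x$.
\end{lemma}
\begin{proof}
Let $s\in\atoms^d$ support $x$. Declare $\sigma s<\tau s$ when $\sigma x\subsetneq\tau x$, for $\sigma,\tau\in G$. By (F1) this is a well-defined equivariant strict partial order on $\atoms^d$. If $\pi x\subsetneq x$, it has the chain $s<\pi^{-1}s<\pi^{-2}s<\cdots$.
\end{proof}

\subsection{Nominal Automata}

An \emph{automaton} over an orbit-finite alphabet $\Sigma$ has an orbit-finite set $Q$ of states, and equivariant sets of initial states, final states and transitions. Its \emph{dimension} is that of $Q$; this is the nominal counterpart of the number of registers. We write $\stlang q$ for the language accepted from $q$.

Throughout, $\lang$ is an equivariant subset of $\Sigma^*$. Its \emph{derivatives} are the languages $u^{-1}\lang=\{w\mid uw\in\lang\}$, and they form the family $\Der(\lang)$. The state languages of any automaton for $\lang$ generate $\Der(\lang)$, since $u^{-1}\lang$ is the union of $\stlang q$ over the states $q$ reached by $u$.

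\begin{definition}
Put $\Lim(\lang)=\widehat{\Der(\lang)}$, and call its members \emph{limit derivatives}. An automaton for $\lang$ is \emph{residual} if all its state languages lie in $\Der(\lang)$. It is \emph{limit-residual} if they lie in $\Lim(\lang)$. A language is (limit-)residual if it has such an automaton.
\end{definition}

So in a limit-residual automaton, no finite set of tests distinguishes a state from all derivatives. We will obtain automata by the saturation construction of~\cite{DLT02,MS22}.

\begin{lemma}\label{lem:saturate}
Let $J\subseteq\Powfs(\Sigma^*)$ be orbit-finite. Suppose that it generates $\lang$ and all $a^{-1}y$ with $y\in J$ and $a\in\Sigma$. Define $\aut(J)$ with states $J$ by
\[ y\text{ is initial}\iff y\subseteq\lang,\qquad y\text{ is final}\iff\epsilon\in y,\qquad y\xrightarrow{a}y'\iff y'\subseteq a^{-1}y. \]
Then $\stlang y=y$ for every $y\in J$, and $\aut(J)$ accepts $\lang$.
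\end{lemma}
\begin{proof}
We use induction on words. The empty word is handled by the choice of final states. By induction, $aw\in\stlang y$ iff some $y'\in J$ satisfies $w\in y'\subseteq a^{-1}y$. As $J$ generates $a^{-1}y$, this holds iff $aw\in y$. Finally, the union of the initial states is $\lang$.
\end{proof}

We call the automata $\aut(J)$ \emph{saturated}. Two of them are isomorphic only if they have the same $J$. Any automaton can be saturated by taking for $J$ its state languages, and this increases neither the number of orbits of states nor the dimension. The saturated residual automata for $\lang$ correspond exactly to the orbit-finite generating subsets of $\Der(\lang)$. A \emph{minimal residual automaton} is one of these with the fewest orbits of states.

We can now state the result that we improve.

\begin{theorem}[{\cite[Theorem~4.10]{MS22}}]\label{thm:ms}
Over the equality atoms, $\lang$ is residual iff some orbit-finite subset of $\Der(\lang)$ generates $\Der(\lang)$, iff $\JI(\Der(\lang))$ is orbit-finite and generates $\Der(\lang)$.
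\end{theorem}

\section{Separating languages}\label{sec:examples}

Each language below belongs to a class of Figure~\ref{fig:classes} but not to the class under it. The first uses ordered atoms. The other three work over any atoms. For $u\in\atoms^*$, let $[u]$ be the set of atoms occurring in $u$.

\subsection*{Residual: Point lies in an earlier interval}

Take as letters the bounded open intervals $I$ with rational endpoints, and the points $c\in\Q$. For $U\subseteq\Q$ put
\[ x_U=\{I_1\cdots I_nc\mid n\geq0,\ c\in U\cup I_1\cup\dots\cup I_n\},\qquad \lang_{\rm int}=x_\emptyset. \]
The derivatives of $\lang_{\rm int}$ are $\emptyset$, $\{\epsilon\}$, and the sets $x_U$ with $U$ a finite union of such intervals. They are generated by $\lang_{\rm int}$, $\{\epsilon\}$ and the single orbit of sets $x_I$. So the language is residual.

However, a non-empty $U$ of this kind is a union of intervals strictly contained in it. Hence the only join-irreducible derivatives are $\lang_{\rm int}$ and $\{\epsilon\}$. Neither contains a word of length one, so they do not generate $x_I$. Theorem~\ref{thm:ms} therefore fails over ordered atoms.

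\subsection*{Limit-residual: Last letter is new}

The language
\[ \lang_{\rm n}=\{ua\mid a\notin[u]\}\cup\{\epsilon\} \]
is an example of a non-residual language in~\cite{MS22}. To see that it is not residual, note that the one-letter words missing from $u^{-1}\lang_{\rm n}$ are the atoms of $u$. In an orbit-finite set of derivatives their number is bounded. So no member of that set is contained in the non-empty language $u^{-1}\lang_{\rm n}$ when $[u]$ is large.

The automaton that guesses the last letter has the state languages $y_a=\{va\mid a\notin[v]\}$ and $\{\epsilon\}$. These are limit derivatives. Let $E$ be a finite set of words. Choose a non-empty word $u$ that avoids $a$ and contains every other atom occurring in $E$. Then $(uu)^{-1}\lang_{\rm n}$ agrees with $y_a$ on $E$. If instead $u$ lists each atom of $E$ once, then $u^{-1}\lang_{\rm n}$ agrees with $\{\epsilon\}$ on $E$.

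\subsection*{Nondeterministic: Correct answer to an occurrence test}

Over the alphabet $\atoms\sqcup(\atoms\times\{0,1\})$, consider
\[ \lang_{\rm occ}=\{u\,(a,1)\mid u\in\atoms^*,\ a\in[u]\}\cup\{u\,(a,0)\mid u\in\atoms^*,\ a\notin[u]\}. \]
An automaton accepts it by guessing $a$. Call the intersection of a language with $\atoms\times\{0,1\}$ its \emph{trace}. The trace of a derivative is either empty or the graph of a function $\atoms\to\{0,1\}$. A failure of this property is witnessed by at most three letters, so it also holds for limit derivatives.

Suppose there is a limit-residual automaton, and let $u\in\atoms^*$. Some state language contained in $u^{-1}\lang_{\rm occ}$ has a non-empty trace. This trace must be the graph of the characteristic function of $[u]$. Different sizes of $[u]$ then give infinitely many orbits of states, a contradiction.

\subsection*{Orbit-finitely generated: Three blocks}

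Call $\lang$ \emph{orbit-finitely generated} if some orbit-finite $Y\subseteq\Powfs(\Sigma^*)$ generates $\Der(\lang)$. Adapting an example from the communication complexity of finite automata~\cite{HSKKS02}, define, with $u,v,w\in\atoms^*$,
\[ \lang_{\neq}=\{u\#v\#w\mid[u]\neq[w]\},\qquad \lang_3=\lang_{\neq}\cup\{u\#v\#w\mid[v]\subseteq[u]\}. \]
An automaton accepts $\lang_{\neq}$ by guessing an atom that occurs in exactly one of $u$ and $w$. Let $Y$ consist of its state languages and the three equivariant languages
\[ y_0=\{u\#v\#w\mid[v]\subseteq[w]\},\qquad y_1=\{v\#w\mid[v]\subseteq[w]\},\qquad y_2=\atoms^*. \]
For a three-block word outside $\lang_{\neq}$, each letter of the middle block may be compared with either outer block. Hence $t^{-1}\lang_3$ is the union of $t^{-1}\lang_{\neq}$ with
\begin{itemize}
\item $y_0$, if $t\in\atoms^*$;
\item $y_1$, if $t=u\#v$ and $[v]\subseteq[u]$;
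\item $y_2$, if $t=u\#v\#w$ and $[v]\subseteq[u]$;
\end{itemize}
and it equals $t^{-1}\lang_{\neq}$ otherwise. So $Y$ generates $\Der(\lang_3)$.

Suppose that an automaton of dimension $k$ accepts $\lang_3$. By (F3), there is a word $u$ such that $[u]$ has dimension greater than $2k$. In an accepting run on $u\#u\#u$, let $q$ and $q'$ be the states just before and just after the middle block. Some $\pi$ fixes $q$ and $q'$ but moves $[u]$. Applying $\pi$ to the middle part of the run shows that $u\#(\pi u)\#u$ is accepted. But $[\pi u]\not\subseteq[u]$, a contradiction.

\begin{remark}
The remark closing Section~4.2 of~\cite{MS22} states that every orbit-finitely generated language is accepted by an automaton. The language $\lang_3$ shows that a further hypothesis is needed, such as the one in Lemma~\ref{lem:saturate}. Theorem~\ref{thm:limit} will show that, over equality or ordered atoms, it is enough for the generators to be limit derivatives.
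\end{remark}

\section{Canonical Residual Automata over Oligomorphic Atoms}\label{sec:canonical}

We first describe the generating subsets of a family of sets. From this we derive the characterisation of residual languages. We then determine the atoms for which it reduces to Theorem~\ref{thm:ms}.

\subsection{Theory of Generating Sets}

Fix a nominal set $Z$ and an equivariant $X\subseteq\Powfs(Z)$. The difficulty with $\lang_{\rm int}$ is that there is no smallest interval around a point. But any such interval can be moved inside any other by an automorphism that fixes the point. This suggests comparing the members of $X_z$ up to the stabiliser $G_z$ of $z$.

\begin{definition}
For $z\in Z$, define a preorder on $X_z$ by
\[ y\preceq_zx\iff\pi y\subseteq x\text{ for some }\pi\in G_z. \]
Call $x\in X_z$ \emph{$z$-minimal} if $y\preceq_zx$ implies $x\preceq_zy$ for all $y\in X_z$. A \emph{germ} of $X$ at $z$ is a $\preceq_z$-equivalence class of $z$-minimal elements. The \emph{core} of $X$ is
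\[ \Core(X)=\{x\in X\mid x\text{ is an element of least dimension in some germ of }X\}. \]
\end{definition}

An automorphism $\pi$ sends germs at $z$ to germs at $\pi z$ and preserves dimension. So the core is equivariant.

\begin{lemma}\label{lem:germs}
Suppose that $X$ has an orbit-finite generating subset. Then an equivariant $J\subseteq X$ generates $X$ if and only if it meets every germ.
\end{lemma}
\begin{proof}
($\Rightarrow$) Let $x$ lie in a germ at $z$. There is $y\in J_z$ with $y\subseteq x$. Since $x$ is $z$-minimal, $y$ lies in the same germ.

($\Leftarrow$) Let $K\subseteq X$ be an orbit-finite generating subset, and let $x\in X_z$. By (F3), $G_z$ has finitely many orbits on $K_z$, so $\preceq_z$ has finitely many classes on $K_z$. Some member of $K_z$ is contained in $x$. We can therefore choose $y\in K_z$ with $y\preceq_zx$ that is minimal for $\preceq_z$ within $K_z$.

This $y$ is $z$-minimal in all of $X_z$. Indeed, if $x'\preceq_zy$, choose $y'\in K_z$ with $y'\subseteq x'$. Then $y'\preceq_zy$, and so $y\preceq_zy'\preceq_zx'$.

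By assumption, the germ of $y$ at $z$ contains some $j\in J$. Then $j\preceq_zx$, so $\pi j\subseteq x$ for some $\pi\in G_z$. As $J$ is equivariant, $\pi j\in J_z$.
\end{proof}

\begin{lemma}\label{lem:core}
Suppose that $X$ has an orbit-finite generating subset $J$ of dimension $k$. Then $\Core(X)$ generates $X$, is orbit-finite, and has dimension at most $k$.
\end{lemma}
\begin{proof}
The core meets every germ, so it generates $X$ by Lemma~\ref{lem:germs}. By the same lemma $J$ meets every germ, so every member of the core has dimension at most $k$. The map $x\mapsto\{y\in J\mid y\subseteq x\}$ is equivariant, and it is injective on $X$ because $J$ generates $X$. It embeds the core into the subsets of $J$ of dimension at most $k$, which form an orbit-finite set by (F3).
\end{proof}

\begin{lemma}\label{lem:core-ji}
We have $\JI(X)\subseteq\Core(X)$, with equality if the atoms do not have the strict order property.
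\end{lemma}
\begin{proof}
Let $x$ be inclusion-minimal in $X_z$. If $y\preceq_zx$, then $\pi y=x$ for some $\pi\in G_z$. So the $G_z$-orbit of $x$ is a germ. All its elements have the same dimension, and hence $x\in\Core(X)$.

Now assume that the strict order property fails, and let $x$ be $z$-minimal. If $y\in X_z$ and $y\subseteq x$, then $\pi x\subseteq y\subseteq x$ for some $\pi$. Lemma~\ref{lem:nsop} gives $y=x$. So $x$ is inclusion-minimal in $X_z$.
\end{proof}

\subsection{Characterising Residual Languages}

\begin{theorem}\label{thm:main}
Over any oligomorphic atoms, the following are equivalent for a language $\lang$:
\begin{enumerate}
\item $\lang$ is residual.
\item Some orbit-finite $J\subseteq\Der(\lang)$ generates $\Der(\lang)$.
\item $\Core(\Der(\lang))$ is orbit-finite and generates $\Der(\lang)$.
\end{enumerate}
When they hold, the saturated residual automata for $\lang$ are exactly the automata $\aut(J)$ where $J\subseteq\Der(\lang)$ is orbit-finite and meets every germ of $\Der(\lang)$. If the atoms do not have the strict order property, then $\Core(\Der(\lang))=\JI(\Der(\lang))$.
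\end{theorem}
\begin{proof}
($1\Rightarrow2$) Take the state languages of a residual automaton.

($2\Rightarrow3$) Apply Lemma~\ref{lem:core} to $X=\Der(\lang)$.

($3\Rightarrow1$) The family $\Der(\lang)$ contains $\lang$ and is closed under each $a^{-1}$. So Lemma~\ref{lem:saturate} applies to the core, and gives a residual automaton.

The last two assertions follow from Lemmas~\ref{lem:germs} and~\ref{lem:core-ji}.
\end{proof}

We call $\aut(\Core(\Der(\lang)))$ the \emph{canonical residual automaton}. A \emph{symmetry} of $\lang$ is an equivariant permutation $h$ of $\Sigma$ which, applied letter by letter, preserves $\lang$. We say that $h$ preserves $\aut(J)$ if $hJ=J$.

\begin{corollary}\label{cor:canonical}
The canonical residual automaton has the least dimension among all residual automata for $\lang$, and it is preserved by every symmetry of $\lang$.
\end{corollary}
\begin{proof}
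The first claim is the bound in Lemma~\ref{lem:core}. A symmetry permutes the derivatives, preserves inclusion and commutes with $G$. It therefore preserves dimension and sends germs to germs.
\end{proof}

\begin{example}\label{ex:core}
We compute the core for $\lang_{\rm int}$. The only germ at $\epsilon$ consists of $\{\epsilon\}$, and the only germ at a word of $\lang_{\rm int}$ consists of $\lang_{\rm int}$. Let $z=I_1\cdots I_nc$ be outside $\lang_{\rm int}$. The group $G_z$ can move a sufficiently small interval $I$ around $c$ into any neighbourhood of $c$. So there is a single germ at $z$, and it contains $x_I$. Among the derivatives $x_U$ with $U\neq\emptyset$, those given by one interval have dimension two and the others have larger dimension. The core thus consists of $\lang_{\rm int}$, $\{\epsilon\}$ and the sets $x_I$.

The germ at the one-letter word $c$ contains every derivative $x_U$ with $c\in U$, and so meets infinitely many orbits. This is why the core keeps only the elements of least dimension.
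\end{example}

\subsection{Atoms with the strict order property}

By Theorem~\ref{thm:main}, minimising the number of orbits is a hitting set problem. Without the strict order property each germ lies in one orbit, and the problem is trivial. We now show that, over any atoms with that property, essentially every finite hitting set problem occurs.

Let $P=\atoms^d$ carry an equivariant strict partial order with a chain $p_0<p_1<\cdots$. We first find copies of $\Q$ in $P$, by the usual construction of indiscernible sequences~\cite{EM56}. By Ramsey's theorem there are infinite sets $\N\supseteq N_1\supseteq N_2\supseteq\cdots$ and orbits $O_n\subseteq P^n$ such that $(p_{i_1},\dots,p_{i_n})\in O_n$ whenever $i_1<\dots<i_n$ lie in $N_n$. Deleting any one coordinate maps $O_{n+1}$ onto $O_n$, because this map is equivariant and sends some element of $O_{n+1}$ into $O_n$.

A \emph{line} is a map $\lambda\colon\Q\to P$ such that
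\[ (\lambda(t_1),\dots,\lambda(t_n))\in O_n\quad\text{whenever }t_1<\dots<t_n. \]
Lines exist: enumerate $\Q$ and choose the values one at a time, using the surjectivity above. Lines are strictly increasing. They are closed under the action of $G$ and under precomposition with strictly increasing maps $\Q\to\Q$.

For $p,q\in P$, let $B(p,q)$ be the union of the images of those lines whose values all lie strictly between $p$ and $q$. The map $B$ is equivariant. Write $B_\lambda(s,t)=B(\lambda(s),\lambda(t))$. Then:
\begin{enumerate}
\item[(B1)] $B_\lambda(s,t)\neq\emptyset$ if $s<t$, since the part of $\lambda$ between $s$ and $t$ can be reparametrised as a line;
\item[(B2)] $B_\lambda(s,t)\cap B_\lambda(s',t')=\emptyset$ if $t<s'$;
\item[(B3)] $B(p',q')\subseteq B(p,q)$ if $p\leq p'$ and $q'\leq q$.
\end{enumerate}

\begin{proposition}\label{prop:hypergraph}
Suppose that the atoms have the strict order property. Take a finite hypergraph with at least one edge, with no empty edge, and in which no two vertices lie in exactly the same edges. Then there is a language $\lang$ of two-letter words such that:
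\begin{enumerate}
\item $\Der(\lang)$ consists of $\emptyset$, $\{\epsilon\}$, $\lang$, and pairwise distinct orbits $o_v$, one for each vertex $v$;
\item an equivariant $J\subseteq\Der(\lang)$ generates $\Der(\lang)$ iff it contains $\{\epsilon\}$ and $\lang$, and the set $\{v\mid o_v\subseteq J\}$ meets every edge.
\end{enumerate}
\end{proposition}
\begin{proof}
Let the set $C$ of \emph{colours} consist of the edges and an extra element $*$, and put $Z=C\times P$. For each vertex $v$, fix a list $e_1,\dots,e_r$ of the edges containing it. Given a line $\lambda$ and rationals
\[ s_0<t_0<s_1<t_1<\dots<s_{r+1}<t_{r+1}, \]
form the \emph{blocks} $B_i=B_\lambda(s_i,t_i)$ and the set
\begin{equation}\label{eq:blocks}
x=(C\times B_0)\ \cup\ \bigcup_{i=1}^r(\{e_i\}\times B_i)\ \cup\ (C\times B_{r+1}).
\end{equation}
So the two outer blocks carry all colours, and each inner block carries one. Let $o_v$ be the family of all these sets. It is a single orbit, being an equivariant image of $O_{2r+4}$.

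By (B1) and (B2), for $x\in o_v$ and an edge $e$ we have
\begin{equation}\label{eq:detect}
v\in e\iff\text{there is $p$ with $(e,p)\in x$ and $(*,p)\notin x$.}
\end{equation}
In particular, the orbits $o_v$ are distinct. Let $X$ be their union. We claim that $\bigcup_{w\in W}o_w$ generates $X$ iff the set of vertices $W$ meets every edge.

($\Rightarrow$) Given an edge $e$, choose $v\in e$, $x\in o_v$, and $p$ as in~\eqref{eq:detect}. There are $w\in W$ and $y\in o_w$ with $(e,p)\in y\subseteq x$. Then $(*,p)\notin y$, so $w\in e$ by~\eqref{eq:detect}.

($\Leftarrow$) Let $x$ be as in~\eqref{eq:blocks}, and let $(c,p)\in x$. We must find $w\in W$ and $y\in o_w$ with $(c,p)\in y\subseteq x$.

Suppose that $p$ lies in an outer block $B_i$. Then $p=\mu(t)$ for a line $\mu$ lying strictly between $\lambda(s_i)$ and $\lambda(t_i)$. Take any $w\in W$, and build $y\in o_w$ on $\mu$, with its first two parameters on either side of $t$. The first block of $y$ contains $p$, so $(c,p)\in y$. By (B3), $y\subseteq C\times B_i\subseteq x$.

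Suppose that $p$ lies in an inner block $B_i$, so that $c=e_i$. Choose $w\in W\cap e_i$, and build $y\in o_w$ on $\lambda$ as follows. For the block of colour $e_i$, use the parameters $s_i,t_i$. Choose all earlier parameters between $s_0$ and $t_0$, and all later ones between $s_{r+1}$ and $t_{r+1}$. Then $(c,p)\in y$. By (B3), all other blocks of $y$ lie in outer blocks of $x$, so $y\subseteq x$. This proves the claim.

Finally, take the orbit-finite alphabet $\Sigma=X\sqcup Z$ and the language $\lang=\{xz\mid x\in X,\ z\in x\}$. Its derivatives are $\lang$, the members of $X$ read as sets of one-letter words, $\{\epsilon\}$ and $\emptyset$. The first three kinds consist of words of length two, one and zero respectively, so none helps to generate another. Both assertions follow.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
For oligomorphic atoms $\atoms$ the following are equivalent, where languages range over all orbit-finite alphabets:
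\begin{enumerate}
\item $\atoms$ does not have the strict order property.
\item The equivalences of Theorem~\ref{thm:ms} hold over $\atoms$.
\item Every residual language has exactly one minimal residual automaton.
\item Every residual language has a minimal residual automaton that is preserved by all its symmetries.
\end{enumerate}
\end{theorem}
\begin{proof}
($1\Rightarrow2$) This is part of Theorem~\ref{thm:main}.

($2\Rightarrow3$) The set $\JI(\Der(\lang))$ generates $\Der(\lang)$, and by~\eqref{eq:forced} every other orbit-finite generating subset strictly contains it.

($3\Rightarrow4$) Symmetries permute the minimal residual automata.

($4\Rightarrow1$) Suppose that $\atoms$ has the strict order property. Apply Proposition~\ref{prop:hypergraph} to the triangle with vertices $\mathbb Z/3$ and edges $f_i=\{i,i+1\}$, listing the edges at $i$ in the order $f_{i-1},f_i$. The resulting language is residual. It has three minimal residual automata, one for each pair of vertices. The permutation of colours that sends $f_i$ to $f_{i+1}$ and fixes $*$ acts on $Z$, and maps $o_i$ onto $o_{i+1}$. It thus induces a symmetry of the language. This symmetry permutes the three automata cyclically and preserves none of them.
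\end{proof}

So over atoms with the strict order property, ``least dimension'' in Corollary~\ref{cor:canonical} cannot be replaced by ``fewest orbits'', whatever construction is used. This already happens for deterministic languages, since the languages of Proposition~\ref{prop:hypergraph} have orbit-finitely many derivatives.

\section{Canonical Limit-Residual Automata}\label{sec:limit}

There is a second way to deal with the intervals around a point: add their limit, which is the point itself. We show that over equality and ordered atoms this always supplies enough join-irreducibles. Two things must be checked. Limits could have infinitely many orbits, and minimal limits could fail to be finitely supported, as an irrational cut does.

\subsection{Theory of Limits}

We begin with two standard compactness arguments, in which atoms play no role.

\begin{lemma}\label{lem:compact}
Let $Z$ be a set, and let $J,X\subseteq\Pow(Z)$.
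\begin{enumerate}
\item If $J$ generates $X$, then $\overline J$ generates $\overline X$.
\item If $X$ is closed, then every member of $X_z$ contains an inclusion-minimal member of $X_z$. In particular, $\JI(X)$ generates $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $z\in x\in\overline X$. For every finite $E\subseteq Z\setminus x$, some member of $X$ contains $z$ and avoids $E$. Hence so does some member of $J$. The closed sets $\{y\in\overline J\mid z\in y,\ y\cap E=\emptyset\}$ therefore have the finite intersection property. Any $y$ in their intersection satisfies $z\in y\subseteq x$.

(2) The intersection of a non-empty chain in $X_z$ is a limit of the chain, so it lies in $X_z$. Apply Zorn's lemma.
\end{proof}

The next lemma recovers finite supports. For ordered atoms we pass to the reals, where every cut is determined by a point or lies at infinity. This is the simplest case of the definability of types over the reals, familiar from model theory~\cite{MS94}.

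\begin{lemma}\label{lem:real}
Let the atoms be the equality atoms or the ordered atoms. Let $Z$ be a countable nominal set, and let $J\subseteq\Powfs(Z)$ be orbit-finite of dimension $k$.
\begin{enumerate}
\item $\widehat J$ is orbit-finite of dimension at most $k$. For the equality atoms, $\widehat J=\overline J$.
\item If $x\in\Powfs(Z)$ contains a member of $(\overline J)_z$, then it contains an inclusion-minimal member of $(\widehat J)_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F1) there is an equivariant surjection $f$ from an equivariant subset of $\N\times\atoms^*$ onto $Z$. The map $y\mapsto f^{-1}(y)$ is equivariant, and it preserves and reflects inclusions and supports. It is a continuous map between compact Hausdorff spaces, so it commutes with closure. We may thus assume that $Z=\N\times\atoms^*$.

\paragraph{Extending the atoms.}
Let $M=(\mathbb R,<)$ for the ordered atoms, and $M=\atoms$ for the equality atoms. Put $Z^M=\N\times M^*$, with the action of $\Aut(M)$. The \emph{type} of a tuple records the equalities, and in the ordered case the inequalities, between its entries. In both $\atoms$ and $M$, two tuples lie in one orbit iff they have the same type. Since $\Q$ is dense in $\mathbb R$, we also have:
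\begin{enumerate}
\item[$(*)$] any finite subset of $M$ can be moved into $\atoms$ by an automorphism of $M$ that fixes a given tuple from $\atoms$.
\end{enumerate}

If $s$ supports $y\subseteq Z$, then whether $(m,b)\in y$ depends only on $m$ and the type of $sb$. The same rule defines a set $y^M\subseteq Z^M$, supported by $s$, with $y^M\cap Z=y$. By $(*)$, an inclusion between subsets of $Z^M$ supported by tuples from $\atoms$ can be checked on $Z$. Hence $y^M$ does not depend on $s$, and $y\mapsto y^M$ is an order isomorphism from $\Powfs(Z)$ onto the family of such subsets. If $\pi\in G$ and $\sigma\in\Aut(M)$ agree on $s$, then $(\pi y)^M=\sigma(y^M)$. It follows that
\[ K=\{\sigma(y^M)\mid y\in J,\ \sigma\in\Aut(M)\} \]
has finitely many orbits under $\Aut(M)$. We claim that, for $y\in\Powfs(Z)$,
\begin{equation}\label{eq:transfer}
y\in\overline J\iff y^M\in\overline K.
\end{equation}

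Let $y\in\overline J$, and let $E\subseteq Z^M$ be finite. Choose $\sigma$ fixing a support of $y$ with $\sigma E\subseteq Z$, and choose $j\in J$ agreeing with $y$ on $\sigma E$. Then $\sigma^{-1}(j^M)\in K$ agrees with $y^M$ on $E$.

Conversely, let $y^M\in\overline K$, and let $E\subseteq Z$ be finite. Some $\sigma(j^M)$ with $j\in J$ agrees with $y$ on $E$. Let $s$ support $j$. Choose $\tau$ fixing the atoms of $E$ such that $\tau\sigma s$ is a tuple from $\atoms$, and choose $\pi\in G$ with $\pi s=\tau\sigma s$. Then $(\pi j)^M=\tau\sigma(j^M)$, so $\pi j\in J$ agrees with $y$ on $E$. This proves~\eqref{eq:transfer}.

\paragraph{Naming the limits.}
Parametrise the $i$-th orbit of $K$ equivariantly as $a\mapsto Y_{i,a}$, where $a$ ranges over an orbit $T_i\subseteq M^k$. Any $Y\in\overline K$ lies in the closure of one of these finitely many orbits, say the $i$-th. The sets $\{a\in T_i\mid Y_{i,a}\cap E=Y\cap E\}$, for finite $E$, have the finite intersection property. Fix an ultrafilter containing them. A point then belongs to $Y$ iff it belongs to $Y_{i,a}$ for almost all $a$.

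Consider a coordinate $n\leq k$. For each $t\in M$, the comparison of $a_n$ with $t$ has the same outcome for almost all $a$. In the ordered case, Dedekind completeness gives $r_n\in\mathbb R$ such that these outcomes are those of one of five positions: at $r_n$, immediately below it, immediately above it, at $-\infty$, or at $+\infty$. In the equality case there are two positions: equal to some $r_n$, or different from every $t$. If the position does not mention $r_n$, choose $r_n$ arbitrarily. Let $\kappa$ record which case occurs in each coordinate, and call $(i,\kappa,r)$ a \emph{name} of $Y$.

For each tuple $b$, the type of $ab$ is the same for almost all $a$, and it is determined by $b$ and the name. So a name determines $Y$. Transporting the ultrafilter along $\sigma\in\Aut(M)$ shows that $\sigma Y$ has the name $(i,\kappa,\sigma r)$. In particular, $r$ supports $Y$. There are only finitely many pairs $(i,\kappa)$.

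\paragraph{Proof of (1).}
Let $y\in\widehat J$. By~\eqref{eq:transfer}, $y^M$ has a name $(i,\kappa,r)$. Applying $(*)$ while fixing a support of $y$, we may assume that $r\in\atoms^k$. For each $\pi\in G$, choose $\sigma\in\Aut(M)$ agreeing with $\pi$ on $r$ and on a support of $y$. Then $(\pi y)^M=\sigma(y^M)$ has the name $(i,\kappa,\pi r)$. Hence $r$ supports $y$, and the orbit of $y$ is determined by $i$, $\kappa$ and the orbit of $r$. This proves the first assertion. For the equality atoms we have $K=J$, and we saw that every member of $\overline K$ is finitely supported.

\paragraph{Proof of (2).}
Let $z\in y_0\subseteq x$ with $y_0\in\overline J$, and let $s$ be a tuple that supports $x$ and includes the atoms of $z$. Given a finite $E\subseteq Z^M\setminus x^M$, choose $\sigma$ fixing $s$ with $\sigma E\subseteq Z$. Then $\sigma E$ is disjoint from $x$. So some $j\in J$ contains $z$ and avoids $\sigma E$, and $\sigma^{-1}(j^M)\in K$ contains $z$ and avoids $E$.

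By compactness there is $Y\in\overline K$ with $z\in Y\subseteq x^M$. By Lemma~\ref{lem:compact}(2) we may take $Y$ inclusion-minimal in $(\overline K)_z$. Automorphisms of $M$ that fix $s$ preserve all these properties. Since $Y$ has a name, it has a finite support, and by $(*)$ we may assume that this support lies in $\atoms$. Then $Y=y^M$ for some $y\in\Powfs(Z)$ with $z\in y\subseteq x$. By~\eqref{eq:transfer}, the map $(-)^M$ embeds the ordered set $(\widehat J)_z$ into $(\overline K)_z$, and $y\in(\widehat J)_z$. So $y$ is inclusion-minimal there.
\end{proof}

\begin{proposition}\label{prop:limit}
Let the atoms and $Z$ be as in Lemma~\ref{lem:real}, and let $X\subseteq\Powfs(Z)$ be equivariant. If an orbit-finite $J\subseteq\widehat X$ generates $X$, then $\JI(\widehat X)$ is contained in $\widehat J$ and generates $\widehat X$.
\end{proposition}
\begin{proof}
We have $\widehat J\subseteq\widehat X$. By Lemmas~\ref{lem:compact}(1) and~\ref{lem:real}(2), every $x\in(\widehat X)_z$ contains an inclusion-minimal member $y$ of $(\widehat J)_z$. Thus $\widehat J$ generates $\widehat X$, and~\eqref{eq:forced} gives $\JI(\widehat X)\subseteq\widehat J$.

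Such a $y$ is also inclusion-minimal in $(\widehat X)_z$. Indeed, if $x'\in(\widehat X)_z$ and $x'\subseteq y$, then $x'$ contains a member of $(\widehat J)_z$, which can only be $y$. So $y\in\JI(\widehat X)$, and the join-irreducibles generate $\widehat X$.
\end{proof}

\subsection{Characterising Limit-Residual Languages}

\begin{theorem}\label{thm:limit}
Over the equality atoms or the ordered atoms, the following are equivalent for a language $\lang$:
\begin{enumerate}
\item $\lang$ is limit-residual.
\item Some orbit-finite $J\subseteq\Lim(\lang)$ generates $\Der(\lang)$.
\item $\JI(\Lim(\lang))$ is orbit-finite and generates $\Lim(\lang)$.
\end{enumerate}
Over the equality atoms they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\JI\bigl(\overline{\Der(\lang)}\bigr)$ is an orbit-finite nominal set.
\end{enumerate}
\end{theorem}
\begin{proof}
Each map $x\mapsto a^{-1}x$ is continuous, sends derivatives to derivatives, and sends finitely supported sets to finitely supported sets. So both $\overline{\Der(\lang)}$ and $\Lim(\lang)$ are closed under these maps. Both contain $\lang$.

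($1\Rightarrow2$) Take the state languages of a limit-residual automaton.

($2\Rightarrow3$) Apply Proposition~\ref{prop:limit} to $X=\Der(\lang)$. The equivariant set $\JI(\Lim(\lang))$ generates $\Lim(\lang)$ and lies in $\widehat J$, which is orbit-finite by Lemma~\ref{lem:real}(1).

($3\Rightarrow1$) Apply Lemma~\ref{lem:saturate} to $\JI(\Lim(\lang))$.

($2\Rightarrow4$) By Lemma~\ref{lem:compact}(1), $\overline J$ is a generating subset of $\overline{\Der(\lang)}$. It contains the join-irreducibles by~\eqref{eq:forced}. Over the equality atoms it is an orbit-finite nominal set by Lemma~\ref{lem:real}(1).

($4\Rightarrow1$) By Lemma~\ref{lem:compact}(2), the join-irreducibles generate $\overline{\Der(\lang)}$. Apply Lemma~\ref{lem:saturate} to them.
\end{proof}

Condition (4) is a pure finiteness condition, as in the Myhill--Nerode theorem: the separate requirement of generation in Theorem~\ref{thm:ms} has disappeared. We call $\aut(\JI(\Lim(\lang)))$ the \emph{canonical limit automaton}.

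\begin{corollary}\label{cor:limit}
Over the equality atoms or the ordered atoms, let $\lang$ be limit-residual. Its canonical limit automaton has the least dimension among all limit-residual automata for $\lang$. Among the saturated ones whose states generate $\Lim(\lang)$, it is the unique one with the fewest orbits of states.
\end{corollary}
\begin{proof}
Let $J$ be the set of state languages of a limit-residual automaton. Proposition~\ref{prop:limit} gives $\JI(\Lim(\lang))\subseteq\widehat J$, and Lemma~\ref{lem:real}(1) bounds the dimension. If $J$ generates $\Lim(\lang)$, then $\JI(\Lim(\lang))\subseteq J$ by~\eqref{eq:forced}.
\end{proof}

\begin{example}
Limits can save registers even for residual languages. The limit derivatives of $\lang_{\rm int}$ are $\emptyset$, $\{\epsilon\}$, and the sets $x_U$ for all finitely supported $U$. The join-irreducible ones are $\lang_{\rm int}$, $\{\epsilon\}$ and the sets $x_{\{c\}}$. So the canonical limit automaton has dimension one, whereas residual automata need dimension two by Example~\ref{ex:core}.

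The saving is unbounded. Over the equality atoms, take as letters the atoms and the $k$-element sets of atoms, and consider $\{Sa\mid a\in S\}$. Each $S$ is a join-irreducible derivative, so residual automata need dimension $k$. The limits of these sets are the sets of at most $k$ atoms, among which the singletons are the join-irreducibles. So the canonical limit automaton has dimension one.
\end{example}

\begin{remark}\label{rem:random}
Theorem~\ref{thm:limit} does not hold for all oligomorphic atoms. Over the random graph, take the words $a\,(b,i)$ where $i\in\{0,1\}$ says whether $a$ and $b$ are adjacent. This language is deterministic. The limits of its derivatives by atoms are the graphs of all functions $\atoms\to\{0,1\}$. These form an antichain, so the finitely supported ones are all join-irreducible. They lie in infinitely many orbits, and condition (3) fails.
\end{remark}

\section{Exact learning}\label{sec:learning}

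We return to residual languages over arbitrary oligomorphic atoms. In exact learning~\cite{Ang87}, a learner asks \emph{membership queries} about words and \emph{equivalence queries} about automata. A wrong automaton is answered with a word on which it errs.

For an orbit-finite set $E\subseteq\Sigma^*$ of columns, put $\row(u)=u^{-1}\lang\cap E$. If $S\subseteq\Sigma^*$ is orbit-finite, then by (F2) finitely many membership queries determine the rows of all words in $S\cup S\Sigma$.

\subsection{Finitely many observations}

\begin{proposition}
If $\lang$ is residual, there are orbit-finite sets $S$ and $E$, both containing $\epsilon$, such that:
\begin{enumerate}
\item $\row(u)\subseteq\row(v)$ iff $u^{-1}\lang\subseteq v^{-1}\lang$, for all $u,v\in S\cup S\Sigma$;
\item $x\mapsto x\cap E$ is a bijection from $\Core(\Der(\lang))$ to $\Core(\{\row(s)\mid s\in S\})$.
\end{enumerate}
So this table determines the canonical residual automaton up to isomorphism.
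\end{proposition}
\begin{proof}
Choose $S=\Sigma^{\leq l}$ so large that $X=\{s^{-1}\lang\mid s\in S\}$ contains $\Core(\Der(\lang))$. Then $X$ generates $\Der(\lang)$. As in the proof of Lemma~\ref{lem:germs}, a member of $X$ is $z$-minimal in $X$ iff it is $z$-minimal in $\Der(\lang)$. So the germs of $X$ are the intersections with $X$ of the germs of $\Der(\lang)$. These intersections retain all elements of least dimension, and hence $\Core(X)=\Core(\Der(\lang))$.

Let $E$ be the union of the orbits of the following finitely many words. Take $\epsilon$. For a representative $(u,v)$ of each orbit of $(S\cup S\Sigma)^2$, take a word in $u^{-1}\lang\setminus v^{-1}\lang$ if there is one. For a representative $x$ of each orbit of the core, take a word $z$ such that $x$ has least dimension in a germ of $X$ at $z$.

Then (1) holds, so restriction to $E$ is an equivariant order isomorphism from $X$ onto the rows of $S$. It preserves dimension, and it preserves the germs at every $z\in E$. This gives (2).
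\end{proof}

\subsection{A learner without join-irreducibles}

The learner of~\cite{MS22} takes join-irreducible rows as states. By Theorem~\ref{thm:dichotomy} these need not suffice, so we keep all rows. As in distributional learning~\cite{Cla10}, we use positive counterexamples to add states and negative ones to remove transitions. The treatment of suffixes comes from~\cite{BHKL09}, and adding all words up to a given length comes from~\cite{MS22}. We assume that the atoms are \emph{effective}, meaning that the basic operations on orbit-finite sets are computable, as they are for ordered atoms and the random graph~\cite{Boj19}.

Start with $l=0$ and $E=\{\epsilon\}$, and repeat the following steps.
\begin{enumerate}
\item Build an automaton $\mathcal H$ with states $\Sigma^{\leq l}$. A state $s$ is initial if $\row(s)\subseteq\row(\epsilon)$, and final if $\epsilon\in\row(s)$. There is a transition $s\xrightarrow{a}s'$ if $\row(s')\subseteq\row(sa)$.
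\item Ask an equivalence query, and stop if $\mathcal H$ is correct.
\item If the counterexample is in $\lang$, increase $l$ by one. Otherwise add the orbits of all its suffixes to $E$.
\end{enumerate}

\begin{theorem}
Let $\lang$ be a residual language over effective oligomorphic atoms. Let $m$ be least such that the derivatives by words of length at most $m$ generate $\Der(\lang)$. The learner finds an automaton for $\lang$ with at most $1+m+N$ equivalence queries, where $N$ is the number of orbits of $\Sigma^{\leq m}\times\Sigma^{\leq m+1}$.
\end{theorem}
\begin{proof}
Let $J$ be the set of derivatives by words in $\Sigma^{\leq m}$. An inclusion between derivatives implies the inclusion between their rows. So when $l=m$, every accepting run of $\aut(J)$ lifts to an accepting run of $\mathcal H$, and there is no counterexample in $\lang$. Thus $l\leq m$ throughout, and at most $m$ counterexamples lie in $\lang$.

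Consider a counterexample $a_1\cdots a_n\notin\lang$ with an accepting run $s_0,\dots,s_n$. Suppose that all row inclusions used by this run survive the enlargement of $E$. We have $\epsilon\in\row(s_n)$. If $a_{i+1}\cdots a_n\in\row(s_i)\subseteq\row(s_{i-1}a_i)$, then $a_i\cdots a_n\in\row(s_{i-1})$, since this suffix is now a column. By induction $a_1\cdots a_n\in\row(s_0)\subseteq\row(\epsilon)$, a contradiction.

Hence each such counterexample removes an orbit from the equivariant relation
\[ \{(u,v)\in\Sigma^{\leq m}\times\Sigma^{\leq m+1}\mid\row(u)\subseteq\row(v)\}. \]
This relation never grows, so there are at most $N$ such counterexamples.
\end{proof}

The returned automaton accepts $\lang$, but we do not claim that it is residual. As in~\cite{MS22}, the bound is not polynomial in $m$.

\section{Discussion}

\subsection{Conclusion}

Residual languages have canonical automata with the least number of registers over all oligomorphic atoms. The stronger conclusions known for equality atoms, namely join-irreducible states and a unique minimal automaton, hold exactly when the strict order property fails. Over equality and ordered atoms, limits of derivatives give canonical automata with join-irreducible states for a strictly larger class of languages.

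Two questions remain. One is to determine all atoms for which Theorem~\ref{thm:limit} holds. By Remark~\ref{rem:random}, the dividing line differs from that of Theorem~\ref{thm:dichotomy}. The other is to find a table-based learner for limit-residual languages. A state of such an automaton need not be represented by a single word, so the argument of Section~\ref{sec:learning} does not apply.

\subsection{Related Work}

\paragraph{Residual Automata and Lattices}
The closest work is~\cite{MS22}, which builds on~\cite{DLT02}. From these papers we take the description of residual automata by generating sets and the saturation construction. These already give the equivalence of (1) and (2) in Theorem~\ref{thm:main}. What we add is the description of all generating sets by germs, the core, the dichotomy, and the theory of limit derivatives. Categorical constructions of canonical nondeterministic automata over finite alphabets are given in~\cite{MAMU15}. Residual symbolic automata~\cite{CHYS19} allow infinite alphabets but have finitely many states, so infinite descending chains do not arise.

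\paragraph{Learning Data Languages}
Recent work improves query bounds~\cite{Zho24} and algorithms~\cite{Fuj26} for deterministic nominal automata over equality atoms. Frank, Milius, Rot and Urbat~\cite{FMRU25} learn nondeterministic automata with explicit name allocation, which is a different restriction from residuality.

\paragraph{Other Symmetries}
For weighted automata, the corresponding question is whether orbit-finitely spanned vector spaces have finite length. It is studied for the random graph and related atoms in~\cite{YBK26}. That property concerns chains of equivariant subspaces, whereas Lemma~\ref{lem:nsop} concerns chains of sets within one orbit.

\paragraph{Communication Complexity}
A generating set for the derivatives can be read as a nondeterministic two-party protocol. Over finite alphabets such protocols can be much smaller than automata~\cite{HSKKS02}, and $\lang_3$ turns this gap in size into a gap in expressive power. Deterministic protocols over atoms are studied in~\cite{BLSY26}, where they are conjectured to match unambiguous automata.

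\end{document}
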